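\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}
\title{A short proof of regularity for flat non-local almost minimal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a direct, self-contained proof of the theorem of Caputo and Guillen that a sufficiently flat non-local almost minimal boundary is $C^1$. The long range part of the energy acts as a smooth restoring force, so that one cut from each side places the set near a smooth subgraph. No Harnack estimate, blow up, viscosity theory or Liouville theorem is needed. The argument also allows a weaker Dini condition than the original one.
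\end{abstract}
\end{frontmatter}

\section{Introduction}

In this article we revisit the regularity of non-local almost minimal boundaries near flat points. Loosely speaking, a set is almost minimal if modifying it in a ball of radius $r$ cannot lower its fractional perimeter $J_s$ by more than $\rho(r)r^{n-s}$. Caputo and Guillen \cite{CG} introduced this notion after the classical one of Almgren and Tamanini \cite{A76,T84}. It covers obstacle problems and sets with prescribed non-local mean curvature in $L^p$, $p>n/s$.

We give a short proof of their main result \cite[Theorem 1.1]{CG}, in the following form.

\begin{thm}\label{thm main}
Let $\rho$ satisfy assumptions A1--A3 of Section 2, with an exponent $m>2$. There is $\delta_0=\delta_0(n,s,\rho)>0$ such that every set $E$ which is $(J_s,\rho,\delta)$-minimal and $\delta_0$-flat in $B_1$ has a $C^1$ boundary in $B_{1/2}$. Moreover, the unit normal satisfies
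\begin{equation*}
|\nu(x)-\nu(y)|\le C(n,s)\int_0^{|x-y|}\rho(t)^{1/m}\,\frac{dt}{t}\qquad\text{for } x,y\in\partial E\cap B_{1/2}.
\end{equation*}
\end{thm}

In \cite{CG} the exponent is required to satisfy $m>n+s$, so Theorem \ref{thm main} contains the original statement. For $\rho(t)=\Lambda t^\gamma$ with $\gamma\in(0,s]$, it gives $C^{1,\alpha}$ regularity for each $\alpha<\gamma/2$, in place of $\alpha<\gamma/(n+s)$.

For minimizers the theorem is due to Caffarelli, Roquejoffre and Savin \cite{CRS10}, who built on Savin's method \cite{S09}. The proof in \cite{CG} follows the same route. After density estimates, it establishes Euler-Lagrange inequalities and a partial Harnack estimate. It then extracts a limit of vertical dilations, shows that the limit solves a fractional Laplace equation in the viscosity sense, and applies a Liouville theorem. The closest recent work is that of Dipierro, Savin, Valdinoci and Villa \cite{DSVV}, which treats $\rho(t)=\Lambda t^\gamma$. There a calibration yields Euler-Lagrange inequalities at small scales, and flatness is again improved by contradiction and compactness. For stationary sets, Wang and Wang \cite{WW} use a Reifenberg construction together with a variational blow up.

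Of these steps we keep only the density estimate. We split the kernel into a singular part of range one and a smooth remainder. However rough $E$ may be, the remainder produces a \emph{smooth} force, which near a half-space increases with the height, like hydrostatic pressure. The graph in linearized equilibrium with this force solves an equation $(T+\lambda)v=g$ with $\lambda>0$ and $g$ smooth, so its derivatives are bounded by the maximum principle alone. Removing the part of $E$ that lies above a slight lift of this graph saves energy in proportion to the volume removed. That volume must therefore be small, and Taylor's formula for $v$ gives a better half-space at a smaller scale. We measure flatness by a weighted volume, so this conclusion can be iterated as it stands.

Several ingredients are borrowed, although all are proved here. The density estimate is De Giorgi's argument, adapted in \cite{CRS10,CG}; the dyadic form used below is in \cite[Section 2]{DSVV}. Lemma \ref{lem short} is an instance of the non-local calibration of Cabr\'e \cite{C20} (see also Pagliari \cite{P20}). Treating the smooth tail of a kernel as a right hand side is a familiar device for integro-differential equations, see for instance \cite{CS09}. The final iteration is the classical excess decay scheme, as in \cite{T84}. What appears to be new is the use of the tail as a restoring force to compare $E$ directly with a smooth subgraph (Theorem \ref{thm approx}).

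\medskip
\textbf{Remark.} Our constants are not uniform as $s\to1$. We do not discuss the estimate on the singular set \cite[Theorem 1.2]{CG}, which is deduced there from the flatness theorem by separate arguments.
\medskip

Section 2 fixes the notation and Section 3 contains the density estimate. The comparison with a smooth subgraph is carried out in Section 4, and Theorem \ref{thm main} is proved in Section 5.

\section{Definitions and notation}

Throughout, $n\ge2$ and $s\in(0,1)$, and the constants $c,C>0$ depend only on $n$ and $s$. We write $x=(x',x_n)$ and denote balls of $\R^{n-1}$ by $B'_r$. All sets are measurable. Let
\begin{gather*}
K(z)=(1-s)|z|^{-n-s},\qquad L(A,B)=\int_A\int_BK(x-y)\,dy\,dx,\\
J_s(E;\Omega)=L(E\cap\Omega,E^c)+L(E\setminus\Omega,E^c\cap\Omega).
\end{gather*}
As usual, $\partial E$ is the set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. We modify $E$ on a null set so that an open ball in which $E$ (or $E^c$) has measure zero is disjoint from $E$ (or $E^c$). Then $\partial E$ is the topological boundary.

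\begin{DEF}
A set $E$ is $\delta_0$-flat in $B_1$ if $\partial E\cap B_1\subset\{|x\cdot e|\le\delta_0\}$ for some unit vector $e$. It is $(J_s,\rho,\delta)$-minimal in $B_1$ if $J_s(E;B_1)<\infty$ and
\begin{equation*}
J_s(E;B_1)\le J_s(F;B_1)+\rho(r)r^{n-s}
\end{equation*}
whenever $x\in\partial E$, $0<r<\min\{\delta,1-|x|\}$ and $E\Delta F\subset B_r(x)$.
\end{DEF}

The hypotheses on $\rho:(0,\delta)\to(0,\infty)$ are the following.

\medskip
A1) $\rho$ is bounded and non-decreasing.

A2) $\rho(t)\to0$ as $t\to0$.

A3) $t^{-s}\rho(t)$ is non-increasing, and $\hat\rho(r):=\int_0^r\rho(t)^{1/m}\,dt/t$ is finite for some $m>2$.
\medskip

We regard $\delta$ and $m$ as part of the datum $\rho$. The case $\rho\equiv0$ is covered by taking $\rho(t)=t^s$. Extending $\rho$ to $[\delta,\infty)$ by the constant $\sup\rho$, we have
\begin{equation}\label{eqn doubling}
\rho(Mt)\le M^s\rho(t),\qquad \hat\rho(Mt)\le M^{s/2}\hat\rho(t)\qquad\text{for } M\ge1,\ t>0.
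\end{equation}

We shall use almost minimality only in the following form, which is invariant under rigid motions, dilations and passing to the complement.

\begin{DEF}
A set $E$ has defect at most $\omega$ in an open set $U$ if, for each ball $B_t(y)\subset U$ that meets $\partial E$ and each $A\subset E\cap B_t(y)$, the quantity $L(A,E^c)$ is finite and
\begin{equation}\label{eqn defect}
L(A,E^c)\le L(A,E\setminus A)+\omega t^{n-s},
\end{equation}
and if the same holds with $E^c$ in place of $E$.
\end{DEF}

If $E$ is $(J_s,\rho,\delta)$-minimal in $B_1$, $x\in B_{3/4}$ and $3r<\min\{\delta,1/4\}$, then
\begin{equation}\label{eqn defect rho}
E\text{ has defect at most }2^n\rho(r)\text{ in }B_r(x).
\end{equation}
Indeed, a ball $B_t(y)\subset B_r(x)$ containing a point $x_1\in\partial E$ lies in the admissible ball $B_{2t}(x_1)$. Compare $E$ with $E\setminus A$ (or with $E\cup A$ if $A\subset E^c$), cancel the common terms and use \eqref{eqn doubling}.

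\begin{DEF}
Let $H$ be an open half-space, with outer unit normal $\nu_H$. The excess of $E$ with respect to $H$, at the point $x$ and scale $r$, is
\begin{equation*}
\ex(H,x,r)=\int_{E\Delta H}\frac{r^s}{(r+|y-x|)^{n+s}}\,dy.
\end{equation*}
\end{DEF}

The excess is also invariant under rigid motions and dilations. We do not require that $x\in\partial H$.

\section{First estimates: a phase of small volume is absent}

In this section we show that closeness to a half-space in measure implies closeness in distance. A crude bound is enough for our purposes.

\begin{lem}\label{lem density}
There is $c_0=c_0(n,s)>0$ such that, if $E$ has defect at most $c_0$ in $B_{2r}(x)$ and $|E\cap B_{2r}(x)|\le c_0r^n$, then $E\cap B_r(x)=\emptyset$.
\end{lem}

\begin{proof}
Every set $A$ of finite measure satisfies $L(A,A^c)\ge c|A|^{1-s/n}$, because $A^c$ fills at least half of the ball of volume $2|A|$ centered at any point of $A$.

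Fix $y\in B_r(x)$ and let $V(t)=|E\cap B_t(y)|$. We claim that for $t\le r$,
\begin{equation*}
V(t)\le c_0t^n\quad\Longrightarrow\quad V(t/2)\le c_0(t/2)^n.
\end{equation*}
We may assume $V(t/2)>0$. Taking $c_0<2^{-n}|B_1|$, we see that $B_{t/2}(y)$ meets $\partial E$. For $\tau\in(t/2,t)$, inequality \eqref{eqn defect} with $A=E\cap B_\tau(y)$ gives
\begin{equation*}
cV(t/2)^{1-s/n}\le L(A,A^c)\le 2L(A,E\setminus A)+c_0t^{n-s}\le C\int_{A}\frac{dz}{(\tau-|z-y|)^{s}}+c_0t^{n-s}.
\end{equation*}
Averaging in $\tau$, we find $V(t/2)^{1-s/n}\le Ct^{-s}V(t)+Cc_0t^{n-s}\le Cc_0t^{n-s}$. Thus $V(t/2)\le Cc_0^{n/(n-s)}t^n$, which proves the claim if $c_0$ is small.

Since $V(r)\le c_0r^n$, iterating the claim shows that $E$ does not have density one at $y$. By Lebesgue's density theorem, $|E\cap B_r(x)|=0$.
\end{proof}

\begin{cor}\label{cor height}
Let $H$ be a half-space and $0<h\le a$. Suppose that $E$ has defect at most $c_0$ in $B_{2a}(x)$ and that $|(E\Delta H)\cap B_{2a}(x)|\le c_0(h/2)^n$. Then $d(y,\partial H)<h$ for every $y\in B_a(x)$ which belongs to $E\Delta H$ or to $\partial E$.
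\end{cor}

\begin{proof}
If $y\in B_a(x)$ and $d(y,\partial H)\ge h$, then $B_h(y)$ lies on one side of $\partial H$. Lemma \ref{lem density}, applied to $E$ or to $E^c$, shows that $E$ and $H$ coincide in $B_{h/2}(y)$.
\end{proof}

\section{Comparison with a smooth subgraph}

This section contains the main step: a set with excess $\epsilon$ and small defect differs from a smooth subgraph by a volume $o(\epsilon)$.

\medskip
\textbf{Splitting the kernel.} Fix a radial function $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. Put $K_0=\zeta K$ and $K_1=(1-\zeta)K$, and split $L=L_0+L_1$ accordingly. For $\psi\in C^2(\R^{n-1})$ define
\begin{equation*}
T\psi(x')=\int_{B'_1}\big(2\psi(x')-\psi(x'+z')-\psi(x'-z')\big)K_0(z',0)\,dz',
\end{equation*}
which converges since $\int_{B_1'}|z'|^{2-n-s}dz'<\infty$. Let also
\begin{equation*}
\lambda=2\int_{\R^{n-1}}K_1(z',0)\,dz'>0.
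\end{equation*}

Suppose that we cut off the part of $E$ above the graph of $\psi$. We will see that, up to small errors, the energy saved per unit volume is at least $T\psi$ at short range and $\lambda\psi-g$ at long range. Here $g$ is a smooth function determined by $E$. We shall therefore take for $\psi$ a strict supersolution of $(T+\lambda)v=g$, growing fast enough to confine the cut to a ball. We begin with the short range estimate.

\begin{lem}\label{lem short}
Let $\psi\in C^2(\R^{n-1})$, $R>1$ and $A=E\cap B_R\cap\{x_n>\psi(x')\}$. Write $N(x')=\|\psi\|_{C^2(B_1'(x'))}$. If $A\subset B_{R-1}$, then
\begin{equation*}
L_0(A,E^c)\ge L_0(A,E\setminus A)+\int_A\big(T\psi(x')-CN(x')^2\big)\,dx.
\end{equation*}
\end{lem}

\begin{proof}
Let $\Phi(x)=x_n-\psi(x')$. For $\sigma>0$ let $K^\sigma(z)=K_0(z)\chi_{\{|z'|>\sigma\}}$, with interaction $L^\sigma$, and set
\begin{equation*}
I_\sigma(x)=\int_{\R^n}\sgn\big(\Phi(y)-\Phi(x)\big)K^\sigma(y-x)\,dy.
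\end{equation*}
If $x\in A$, $y\in E\setminus A$ and $|x-y|<1$, then $y\in B_R$, so $\Phi(y)\le0<\Phi(x)$. When $I_\sigma$ is integrated over $A$, the contribution of $A\times A$ vanishes by antisymmetry. Hence
\begin{equation}\label{eqn calibration}
L^\sigma(A,E^c)\ge L^\sigma(A,E\setminus A)+\int_AI_\sigma(x)\,dx.
\end{equation}
Put $a_+=\psi(x'+z')-\psi(x')$ and $a_-=\psi(x')-\psi(x'-z')$. Integrating first in the vertical variable and then symmetrizing in $z'$, we get
\begin{equation*}
I_\sigma(x)=-2\int_{|z'|>\sigma}\int_0^{a_+}K_0(z',t)\,dt\,dz'=\int_{\sigma<|z'|<1}\int_{a_+}^{a_-}K_0(z',t)\,dt\,dz'.
\end{equation*}
In the last integral $|a_--a_+|\le CN|z'|^2$ and $|t|\le CN|z'|$, so that
\begin{equation*}
|K_0(z',t)-K_0(z',0)|\le C|t||z'|^{-n-s-1}\le CN|z'|^{-n-s}.
\end{equation*}
Thus, as $\sigma\to0$, the functions $I_\sigma$ converge boundedly on $A$ to a limit which differs from $T\psi$ by at most $CN^2$. The other two terms in \eqref{eqn calibration} converge monotonically, and the lemma follows.
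\end{proof}

The next lemma is all the linear theory we need.

\begin{lem}\label{lem linear}
There is $\mu=\mu(n,s)\in(0,1)$ such that $w(x')=\exp\big(\mu\sqrt{1+|x'|^2}\big)$ satisfies
\begin{equation}\label{eqn barrier}
(T+\lambda)w\ge\tfrac{\lambda}{2}w,\qquad \|w\|_{C^2(B_1'(x'))}\le Cw(x').
\end{equation}
For each $g\in C_c^\infty(\R^{n-1})$ there is a smooth solution of $(T+\lambda)v=g$, depending linearly on $g$, with the following property. If $W=1$ or $W=w$, and $|\partial^\beta g|\le MW$ in $\R^{n-1}$ for some multi-index $\beta$, then $|\partial^\beta v|\le 2MW/\lambda$ in $\R^{n-1}$.
\end{lem}

\begin{proof}
In $B_1'(x')$ we have $w\le Cw(x')$ and $|Dw|+|D^2w|\le C\mu w(x')$, with $C$ independent of $\mu$. Hence $|Tw|\le C\mu w$, and \eqref{eqn barrier} holds for small $\mu$.

The symbol of $T$ is the even function $q(\xi)=2\int(1-\cos(\xi\cdot z'))K_0(z',0)\,dz'\ge0$. Define $v$ through its Fourier transform, $\mathcal Fv=\mathcal Fg/(\lambda+q)$. This decays faster than any power, so $v$ is a smooth solution, and $v$ and all its derivatives vanish at infinity. The function $u=\pm\partial^\beta v-2MW/\lambda$ satisfies $(T+\lambda)u\le0$. If $u$ were positive somewhere it would attain a positive maximum, where $Tu\ge0$ and $\lambda u>0$. Hence $u\le0$.
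\end{proof}

\begin{thm}\label{thm approx}
Let $\epsilon>0$ be small enough, depending on $n$ and $s$, and put $R=(\log\epsilon)^2$. Let $H=\{x_n<0\}$ and $x_0\in\partial E\cap B_1$. Suppose that $\ex(H,x_0,1)\le\epsilon$ and that $E$ has defect at most $\epsilon^2R^{-n-2}$ in $B_{2R}$. Then there is a smooth function $v$ on $\R^{n-1}$ such that
\begin{equation*}
\|v\|_{C^2(B_2')}\le C\epsilon,\qquad \big|(E\Delta\{x_n<v(x')\})\cap B_2\big|\le C\epsilon/R.
\end{equation*}
\end{thm}

\begin{proof}
Note that $\epsilon=e^{-\sqrt R}$ tends to zero faster than any power of $1/R$. Set $h=R^{-2}$. Since $x_0\in B_1$, we have
\begin{equation}\label{eqn tail}
\int_{E\Delta H}(1+|y|)^{-n-s}\,dy\le C\epsilon.
\end{equation}
In particular $|(E\Delta H)\cap B_{2R}|\le C\epsilon R^{n+s}\le c_0(h/2)^n$, and Corollary \ref{cor height} gives
\begin{equation}\label{eqn height}
E\cap B_R\subset\{x_n<h\}.
\end{equation}

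\noindent\emph{Step 1. The long range force.} We write $K_1*(\chi_{E^c}-\chi_E)(x)=G(x_n)-f(x)$, where
\begin{equation*}
G(x_n)=K_1*(\chi_{H^c}-\chi_H)(x)=2\int_0^{x_n}\!\!\int_{\R^{n-1}}K_1(z',t)\,dz'\,dt,\qquad f=2K_1*(\chi_E-\chi_H).
\end{equation*}
For every bounded set $A\subset E$,
\begin{equation}\label{eqn long}
L_1(A,E^c)-L_1(A,E\setminus A)\ge L_1(A,E^c)-L_1(A,E)=\int_A\big(G(x_n)-f(x)\big)\,dx.
\end{equation}
The kernel $K_1$ is smooth, and each of its derivatives is $O((1+|z|)^{-n-s})$. Thus $G$ is increasing, $|G(t)-\lambda t|\le Ct^2$, and $f$ is smooth. By \eqref{eqn tail} and the inequality $1+|y|\le(1+|x|)(1+|x-y|)$,
\begin{equation}\label{eqn f}
|\partial^\beta f(x)|\le C\epsilon(1+|x|)^{n+s}\qquad\text{for }|\beta|\le2.
\end{equation}
Let $g(x')=\zeta(x'/(2R),0)f(x',0)$. This function equals $f(\cdot,0)$ in $B_R'$ and is supported in $B'_{2R}$. For $|\beta|\le2$ it satisfies $|\partial^\beta g|\le C\epsilon\min\{w,R^{n+s}\}$. Lemma \ref{lem linear} then gives a solution of $(T+\lambda)v=g$ with
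\begin{equation}\label{eqn v}
\|v\|_{C^2(B_1'(x'))}\le\min\{C\epsilon w(x'),h\}\qquad\text{for all }x'\in\R^{n-1}.
\end{equation}
This proves the first assertion.

\medskip
\noindent\emph{Step 2. The perturbation.} Define
\begin{equation*}
\psi=v+\frac{\epsilon}{R}\,w,\qquad A=E\cap B_R\cap\{x_n>\psi(x')\}.
\end{equation*}
Let $x\in A$. By \eqref{eqn height} and \eqref{eqn v},
\begin{equation*}
-h\le v(x')<\psi(x')<x_n<h,\qquad\text{hence}\qquad \frac{\epsilon}{R}\,w(x')\le2h.
\end{equation*}
It follows that $e^{\mu|x'|}\le w(x')\le1/\epsilon=e^{\sqrt R}$, that is, $|x'|\le\sqrt R/\mu$. Therefore $A\subset B_{R-1}$ and Lemma \ref{lem short} applies. Moreover, \eqref{eqn barrier} and \eqref{eqn v} now show that $N(x')\le C\min\{\epsilon w(x'),h\}$. Using also the properties of $G$ and \eqref{eqn f}, we obtain for $x\in A$
\begin{align*}
N(x')^2&\le Ch\epsilon w(x'),\\
G(x_n)\ge G(\psi(x'))&\ge\lambda\psi(x')-Ch\epsilon w(x'),\\
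f(x)&\le g(x')+Ch\epsilon w(x').
\end{align*}

\noindent\emph{Step 3. The comparison.} We add Lemma \ref{lem short} to \eqref{eqn long} and use \eqref{eqn defect} in the ball $B_R$. All the terms are finite because $L(A,E^c)$ is. Since $(T+\lambda)\psi-g\ge\lambda\epsilon w/(2R)$ by \eqref{eqn barrier}, we get
\begin{align*}
\frac{\epsilon^2}{R^2}\ge L(A,E^c)-L(A,E\setminus A)&\ge\int_A\big((T+\lambda)\psi-g-Ch\epsilon w\big)(x')\,dx\\
&\ge\Big(\frac{\lambda}{2R}-\frac{C}{R^2}\Big)\,\epsilon\int_Aw(x')\,dx\ \ge\ \frac{\lambda\epsilon}{4R}\,|A|.
\end{align*}
Thus $|A|\le C\epsilon/R$. As $\psi-v\le C\epsilon/R$ in $B_2'$, it follows that
\begin{equation*}
|E\cap\{x_n\ge v(x')\}\cap B_2|\le C\epsilon/R.
\end{equation*}
Finally, replace $E$ by the reflection of $E^c$ across $\{x_n=0\}$, and reflect $x_0$. The hypotheses are preserved, while $g$ and $v$ change sign. The last estimate then becomes $|E^c\cap\{x_n\le v(x')\}\cap B_2|\le C\epsilon/R$, which completes the proof.
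\end{proof}

\section{Decay of the excess and $C^1$ regularity}

We now replace the graph of $v$ by its tangent plane. This lowers the excess at a fixed smaller scale, and Theorem \ref{thm main} follows by iteration.

\begin{prop}\label{prop decay}
There are $\theta,\epsilon_*\in(0,1/3)$, depending only on $n$ and $s$, with the following property. Let $0<\epsilon\le\epsilon_*$, $R=(\log\epsilon)^2$, $x\in\partial E$ and $r>0$. Suppose that $\ex(H,x,r)\le\epsilon$ and that $E$ has defect at most $\epsilon^2R^{-n-2}$ in $B_{3Rr}(x)$. Then:
\begin{enumerate}
\item[(i)] $d(y,\partial H)\le C\epsilon^{1/n}r<r$ for all $y\in\partial E\cap B_r(x)$;
\item[(ii)] there is a half-space $\tilde H$ with $\ex(\tilde H,x,\theta r)\le\theta^{s/2}\epsilon$ and $|\nu_{\tilde H}-\nu_H|\le C\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $r=1$. Since $|(E\Delta H)\cap B_2(x)|\le C\epsilon$, part (i) follows from Corollary \ref{cor height}.

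Choose coordinates in which $H=\{y_n<0\}$ and $x'=0$. By (i) we have $x\in B_1$, so $B_{2R}\subset B_{3R}(x)$ and Theorem \ref{thm approx} provides a function $v$. Let
\begin{equation*}
\ell(y')=v(0)+\nabla v(0)\cdot y',\qquad F=\{y_n<v(y')\},\qquad\tilde H=\{y_n<\ell(y')\}.
\end{equation*}
Then $|\nu_{\tilde H}-\nu_H|\le C\epsilon$. Also $|v-\ell|\le C\epsilon|y'|^2$ in $B_2'$, and $|\ell|\le C\epsilon(1+|y'|)$ everywhere.

In $B_2$ we use $E\Delta\tilde H\subset(E\Delta F)\cup(F\Delta\tilde H)$. There the weight in $\ex(\tilde H,x,\theta)$ is at most $\min\{\theta^{-n},\theta^s|y'|^{-n-s}\}$. Outside $B_2$ we use $E\Delta\tilde H\subset(E\Delta H)\cup(H\Delta\tilde H)$. There $|y-x|\ge1$, so the weight is at most $C\theta^s(1+|y-x|)^{-n-s}$. These four sets contribute, in order,
\begin{equation*}
\ex(\tilde H,x,\theta)\le\frac{C\epsilon}{\theta^nR}+C\theta^s\epsilon\int_{B_2'}\frac{dy'}{|y'|^{n+s-2}}+C\theta^s\epsilon+C\theta^s\epsilon\int_{\R^{n-1}}\frac{dy'}{(1+|y'|)^{n+s-1}}.
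\end{equation*}
Both integrals converge because $0<s<1$. Hence $\ex(\tilde H,x,\theta)\le C(\theta^s+\theta^{-n}/R)\epsilon$, with $C$ independent of $\theta$. We choose first $\theta$ and then $\epsilon_*$ small enough to make this at most $\theta^{s/2}\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
\emph{Step 1. The initial scale.} For $r>0$ let $\epsilon=\epsilon(r)=\rho(r)^{1/m}$ and $R=(\log\epsilon)^2$. By \eqref{eqn doubling},
\begin{equation}\label{eqn eps}
\epsilon(tr)\ge t^{s/2}\epsilon(r)\qquad\text{for }0<t\le1.
\end{equation}
As $r\to0$ we have $\epsilon(1)r^{s/2}\le\epsilon(r)\to0$, and so $Rr\to0$. Thus, by \eqref{eqn defect rho}, for small $r$ and all $x\in B_{3/4}$ the defect of $E$ in $B_{3Rr}(x)$ is at most
\begin{equation*}
2^n\rho(3Rr)\le2^n(3R)^s\epsilon^m\le\epsilon^2R^{-n-2}\le c_0.
\end{equation*}
The middle inequality is where we need $m>2$. We take $r_0=r_0(n,s,\rho)$ so small that these bounds, as well as $\epsilon(r)\le\epsilon_*$ and $\hat\rho(r)\le1$, hold for all $r\le r_0$. A few more smallness conditions on $r_0$ appear below. We set $\delta_0=r_0^{n+s}$.

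Assume that $E$ is $\delta_0$-flat in the direction $e_n$, and let $\Gamma=\partial E\cap B_{3/4}$. Each of the two caps $B_1\cap\{\pm x_n>\delta_0\}$ lies in $E$ or in $E^c$. If they lie in the same phase, the other phase has measure at most $C\delta_0\le c_0r_0^n$ in $B_1$. Then $\Gamma$ is empty by Lemma \ref{lem density}, and there is nothing to prove. Otherwise, after a reflection, $E$ agrees in both caps with $H_0=\{x_n<0\}$. For $x\in\Gamma$ this gives
\begin{equation*}
\ex(H_0,x,r_0)\le C\delta_0r_0^{-n}+Cr_0^s\le\epsilon(1)r_0^{s/2}\le\epsilon(r_0).
\end{equation*}

\noindent\emph{Step 2. Iteration.} Let $r_k=\theta^kr_0$ and $\epsilon_k=\epsilon(r_k)$, so that $\theta^{s/2}\epsilon_k\le\epsilon_{k+1}$ by \eqref{eqn eps}. For each $x\in\Gamma$ we apply Proposition \ref{prop decay} repeatedly, starting from $H_0$. We obtain half-spaces $H_k(x)$ with normals $\nu_k(x)$ such that
\begin{equation}\label{eqn iteration}
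\ex(H_k(x),x,r_k)\le\epsilon_k,\qquad|\nu_{k+1}(x)-\nu_k(x)|\le C\epsilon_k.
\end{equation}
Again by \eqref{eqn eps}, $\epsilon_j\le C\int_{r_{j+1}}^{r_j}\epsilon(t)\,dt/t$, so $\sum_{j\ge k}\epsilon_j\le C\hat\rho(r_k)$. Hence $\nu_k(x)$ converges to a unit vector $\nu(x)$, and
\begin{equation}\label{eqn normals}
\epsilon_k+|\nu(x)-\nu_k(x)|\le C\hat\rho(r_k),\qquad\text{in particular}\quad|\nu(x)-e_n|\le C\hat\rho(r_0).
\end{equation}

Now let $x,y\in\Gamma$ with $r_{k+1}\le|x-y|<r_k$. By part (i) of the proposition,
\begin{equation*}
|(y-x)\cdot\nu_k(x)|\le C\epsilon_k^{1/n}r_k,
\end{equation*}
and there is a point $p\in\partial H_k(x)\cap B_{r_k}(x)$. By \eqref{eqn iteration} at $x$ and at $y$, the set $H_k(x)\Delta H_k(y)$ has measure at most $C\epsilon_kr_k^n$ in $B_{r_k}(p)$. This set contains the wedge
\begin{equation*}
\{z:\ (z-p)\cdot\nu_k(x)<0<(z-p)\cdot\nu_k(y)\}
\end{equation*}
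if $p\notin H_k(y)$, and the opposite wedge if $p\in H_k(y)$. The opening of either wedge is the angle between the two normals, so $|\nu_k(x)-\nu_k(y)|\le C\epsilon_k$. Together with \eqref{eqn normals} and \eqref{eqn doubling}, these bounds yield
\begin{equation}\label{eqn final}
|\nu(x)-\nu(y)|\le C\hat\rho(|x-y|),\qquad|(y-x)\cdot\nu(x)|\le C\hat\rho(|x-y|)^{1/n}|x-y|
\end{equation}
for all $x,y\in\Gamma$ with $|x-y|<r_0$. By \eqref{eqn normals}, the first inequality holds also when $|x-y|\ge r_0$.

\medskip
\noindent\emph{Step 3. The boundary is a graph.} If $r_0$ is small, then $\nu\cdot e_n\ge1/2$ on $\Gamma$ and
\begin{equation*}
|y_n-x_n|\le\tfrac12|y-x|\qquad\text{for all }x,y\in\Gamma.
\end{equation*}
For $|x-y|<r_0$ this follows from \eqref{eqn normals} and \eqref{eqn final}, and otherwise from $|y_n-x_n|\le2\delta_0\le r_0/2$. For $x'\in B'_{1/2}$, the segment $\{x'\}\times[-2\delta_0,2\delta_0]$ lies in $B_{3/4}$ and joins the two caps, so it meets $\Gamma$. Therefore the part of $\Gamma$ over $B'_{1/2}$ is the graph of a Lipschitz function $u$. The second inequality in \eqref{eqn final} says that $u$ is differentiable at every point and that $\nu$ is the normal to its graph. The first says that $\nu$ is continuous, with the stated modulus. This proves the theorem.
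\end{proof}

\end{document}
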